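\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4}

\def \R{{\mathbb R}}
\def \C{{\mathbb C}}
\def \Q{{\mathbb Q}}
\def \HH{{\cal H}}
\def \id{{\rm id}}
\def \dist{\mathop{\rm dist}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof.}]}
 {\hfill$\Box$\end{trivlist}}

\begin{document}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Equisingularity of mappings and of their discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thom's isotopy lemmas show that a family of mappings is topologically trivial once its source and its target have both been suitably stratified. We prove that for complex analytic mappings the source can be ignored. An unfolding of a germ $(\C^n,\underline{x})\to(\C^p,0)$ of finite singularity type is topologically trivial if and only if its discriminant is, and every trivialization of the discriminant lifts. The instabilities need not be isolated. We ask only that the germ be generically one-to-one if $n<p$, and of corank $1$ if $n=p+2$. The analogous statement for Whitney equisingularity of excellent unfoldings holds exactly when $n\leq 2$ or $p\geq 2n$. In all other dimensions it fails already in corank $1$, contrary to a statement in the literature.
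\end{abstract}

\section{Introduction}

A complex analytic map of finite singularity type leaves a detailed record of itself in its discriminant. Under mild hypotheses the analytic type of the map can be recovered from that of the discriminant, see \cite{wirth,dgw}. In equisingularity theory one would like the same for weaker notions of equivalence, since a single hypersurface is much easier to control than a stratified map.

The usual route to topological triviality of a family of maps is Gaffney's \cite{polar}. One stratifies source and target, controls the Whitney conditions on both sides by numerical invariants, and applies Thom's Second Isotopy Lemma. Houston \cite{houston} showed that for many families with isolated instabilities and target $\C^p$, just $p$ invariants control the Whitney equisingularity of the discriminant. His paper ends (Remark 7.4) by asking when this forces Whitney equisingularity of the map and whether, failing that, one can still obtain topological triviality. For the latter he suggests looking for a weaker regularity condition on the source.

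Our main result, Theorem \ref{main}, is that no regularity condition is needed on either side:
\begin{quote}
{\em An unfolding of a germ $(\C^n,\underline{x})\to(\C^p,0)$ of finite singularity type is topologically trivial if and only if its discriminant is topologically trivial in the target.}
\end{quote}
There are two provisos. If $n<p$, the germ must be generically one-to-one; the statement is false otherwise. If $n=p+2$, we prove it only in corank $1$. We do not assume finite determinacy, the nice dimensions, or that the discriminant is reduced. There may be any number of parameters, and the given trivialization of the discriminant may be an arbitrary homeomorphism.

The substance of the theorem is the case $n>p$. For $p=1$ it amounts to the topological triviality of $\mu$-constant families of functions, due to L\^e--Ramanujam, Timourian and King \cite{lr,tim,king} for $n\neq 3$ and recently to \cite{openai} for $n=3$. Parameswaran \cite{param} treated $\mu$-constant families of complete intersections. In these results one singular point is followed as the parameter varies. For a map with $p>1$, all the singular fibres must be trivialized together while they degenerate into one another. For $n\leq p$ the theorem is an elementary consequence of Fox's ideas on branched coverings \cite{fox}; for surfaces in $\C^3$ compare \cite{chr,bp}.

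For Whitney equisingularity the answer is the opposite one. Theorem \ref{whitney} shows that it passes from the discriminant to the map, for all excellent unfoldings, if and only if $n\leq 2$ or $p\geq 2n$. For example, the family
\[
f_t(x,y,z)=(x,\ z,\ y^3+xy,\ y^7+2xy^2z+yz^2+tx^3y)
\]
has Whitney equisingular image but is not Whitney equisingular. This contradicts Theorem 6.17 of \cite{houston} and the corank $1$ statement, attributed there to Gaffney, on which it rests.

Section \ref{sec:setup} fixes notation. In Section \ref{sec:monodromy} we use monodromy to show that an isotopy preserving the discriminant preserves the Milnor numbers of the fibres. Section \ref{sec:cover} proves a covering homotopy theorem for homotopies with this property. The main theorem follows in Section \ref{sec:main}, and criteria for topological triviality are deduced in Section \ref{sec:appl}. Whitney equisingularity is the subject of Section \ref{sec:whitney}, and some remarks close the paper.

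\section{Topological triviality and basic definitions}
\label{sec:setup}

We use \cite{wall} for the theory of map germs and \cite{loo} for isolated complete intersection singularities (ICIS).

Let $f:(\C^n,\underline{x})\to(\C^p,0)$ be a complex analytic multi-germ. Its critical set $\Sigma(f)$ consists of the points at which $df$ is not surjective. The germ has {\em finite singularity type} if $f|\Sigma(f)$ is finite, and its {\em discriminant} is then $\Delta(f)=f(\Sigma(f))$. This is a hypersurface if $n\geq p$ and is the image of $f$ if $n<p$. `Corank $1$' includes corank $0$.

\begin{definition}
Let $F(x,t)=(f_t(x),t)$, $t\in(\C^m,0)$, be an unfolding of $f=f_0$. A {\em trivialization of the discriminant} is a germ of homeomorphism $K(y,t)=(k_t(y),t)$ of $\C^p\times\C^m$ with $k_0=\id$ and $K(\Delta(f)\times\C^m)=\Delta(F)$.

The unfolding is {\em topologically trivial} if there are germs of homeomorphisms $H(x,t)=(h_t(x),t)$ and $K(y,t)=(k_t(y),t)$ with $h_0=\id$, $k_0=\id$ and $F\circ H=K\circ(f\times\id)$.
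\end{definition}

From here to the end of Section \ref{sec:cover} the parameters play no special role. We let $F:N\to D$ be a good representative of any multi-germ of finite singularity type whose fibres have dimension $d\geq 1$. Thus $D$ is a small open ball, $N$ is the part of its preimage lying in a disjoint union of open balls, and the fibres are smooth along the boundary spheres and transverse to them. Write $\Sigma$ for the critical set, $\Delta$ for the discriminant and $X_y=F^{-1}(y)$.

Each $c\in\Sigma$ is an ICIS of its fibre. Its Milnor fibre is homotopy equivalent to a wedge of $\mu(c)\geq1$ spheres of dimension $d$, and its link is $(d-2)$-connected.

\begin{definition}
Let $r(y)$ be the number of singular points of $X_y$ and $\mu(y)$ the sum of their Milnor numbers. The {\em type} of $y$ is $\tau(y)=(\mu(y),-r(y))$. Types are ordered lexicographically.
\end{definition}

Given $y\in D$, choose disjoint closed Milnor balls $B_c$ about the singular points $c$ of $X_y$. We call an open ball $B$ centred at $y$ {\em small} if the maps $F^{-1}(B)\cap B_c\to B$ are good representatives, they contain all the critical points over $B$, and $(B,\Delta\cap B)$ has the usual conic structure.

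\begin{lemma}
\label{semicont}
Let $B$ be a small ball about $y$ and let $y'\in B$. Let $Y$ be the Milnor fibre at a singular point $c$ of $X_y$, and let $Y_1,\dots,Y_l\subset Y$ be the Milnor fibres at the singular points of $X_{y'}$ in $B_c$.
\begin{enumerate}
\item The map $\bigoplus H_d(Y_i)\to H_d(Y)$ is injective.
\item We have $\tau(y')\leq\tau(y)$. Equality holds exactly when each $B_c$ contains a single singular point of $X_{y'}$ and its Milnor number is $\mu(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Collapsing each $Y_i$ to a point turns $Y$ into $X_{y'}\cap B_c$. This has the homotopy type of a Stein space of dimension $d$, so $H_{d+1}(Y,\bigcup Y_i)=0$. This proves (i), and hence $\mu(y')\leq\mu(y)$. If these are equal, then every $B_c$ contains at least one singular point of $X_{y'}$, and (ii) follows.
\end{proof}

So $\tau$ is upper semi-continuous and takes finitely many values. It is constant on the strata of a complex analytic Thom stratification of $F$, so its level sets are locally analytic. Over a level set the singular points vary continuously and stay distinct.

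\section{Milnor numbers via the discriminant}
\label{sec:monodromy}

We first show that the discriminant notices any change of type. The last step of the proof is the Gabrielov--Lazzeri argument for non-splitting, see \cite{lazzeri}.

\begin{proposition}
\label{pione}
Let $B$ be a small ball about $y$ and $B'\subset B$ a sufficiently small ball about $y'\in B$. If $\pi_1(B'\backslash\Delta)\to\pi_1(B\backslash\Delta)$ is surjective, then $\tau(y')=\tau(y)$.
\end{proposition}
\begin{proof}
Fix a singular point $c$ of $X_y$ and use the notation of Lemma \ref{semicont}. The groups $H_d(X_b\cap B_c;\Q)$ form a local system $\HH$ on $B\backslash\Delta$. The $H_d(Y_i;\Q)$ form non-zero subsystems over $B'\backslash\Delta$, which are independent, and mutually orthogonal for the intersection form. By the hypothesis they extend to subsystems $\HH_1,\dots,\HH_l$ over $B\backslash\Delta$ with the same properties.

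Remove a nowhere dense analytic subset from $\Delta\cap B$ to get a manifold $\Delta^\circ$ on which $\tau$ is locally constant. Each irreducible component of $\Delta\cap B$ meets $B'$. Otherwise its equation would have winding number zero on every loop in $B'\backslash\Delta$, but not on a meridian of that component. Hence each connected component of $\Delta^\circ$ meets $B'$.

Let $q\in\Delta^\circ$. The homology of the Milnor fibre at a singular point of $X_q\cap B_c$ defines a subsystem of $\HH$ near $q$; call such subsystems {\em elementary}. By Lemma \ref{semicont} they do not change when $q$ moves slightly in $\Delta^\circ$. If $q\in B'$, then each of them lies in one of the $\HH_i$. By the previous paragraph the same is therefore true for every $q\in\Delta^\circ$.

Now extend the germ of $F$ at $c$ to a versal deformation of $(X_y,c)$. Take a line $\ell$ through $y$ in the target of $F$ which meets $\Delta$ locally only at $y$. Move it parallel to itself to a line $\ell'$ in the target of $F$ meeting $\Delta$ only in $\Delta^\circ$. Then move it much less, to a generic line $\ell''$ in the versal base. The critical values on $\ell''$ cluster round those on $\ell'$. Choosing the paths cluster by cluster, we get a distinguished system of vanishing cycles $\delta_j$ on $\ell''$, each of which lies in an elementary subsystem and so in some $\HH_i$.

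We use three standard facts, see Chapter 7 of \cite{loo}. The $\delta_j$ span $H_d(Y)$. Their Picard--Lefschetz transformations generate the monodromy group of the versal deformation. And, since the versal discriminant is irreducible, the $\delta_j$ lie in a single orbit of this group up to sign.

By orthogonality each of these transformations preserves every $\HH_i$. So all the $\delta_j$ lie in the same $\HH_i$, which must be the whole of $\HH$. Hence $l=1$ and the Milnor numbers agree. Now apply Lemma \ref{semicont}(ii).
\end{proof}

\begin{corollary}
\label{isotopy}
Let $O\subset D$ be open and let $k_s:O\to D$, $s\in[0,1]$, be a continuous family of open embeddings, with $k_0$ the inclusion and $k_s^{-1}(\Delta)=\Delta\cap O$. Then $\tau(k_s(y))=\tau(y)$ for all $y$ and $s$.
\end{corollary}
\begin{proof}
Let $B$ be a small ball about $y$. Take $s$ such that $k_\sigma(y)\in B$ for all $\sigma\leq s$, and let $B'\subset B$ be any ball about $k_s(y)$. Choose a ball $B_1$ centred at $y$ with $k_s(B_1)\subset B'$ and $k_\sigma(B_1)\subset B$ for $\sigma\leq s$. The inclusion $B_1\backslash\Delta\to B\backslash\Delta$ is a homotopy equivalence. It is homotopic to $k_s$, which factors through $B'\backslash\Delta$. So Proposition \ref{pione} applies.

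The same argument for $k_sk_{s_0}^{-1}$ shows that $\tau(k_s(y))$ is constant near any $s_0$.
\end{proof}

\section{Covering homotopies}
\label{sec:cover}

In this section we assume that {\em either $d\neq2$ or $F$ has corank $1$}. Our method is to delete the critical points, trivialize the resulting open manifolds, and then put the critical points back. The advantage is that continuity at the critical points comes for free, so that no control function is needed.

By a {\em family} over a metric space $Z$ we mean a space over $Z$ which is locally a product with a smooth manifold. The transition maps are required to be smooth on the fibres, with all fibre derivatives jointly continuous. Maps and vector fields on families are understood in the same sense. A map of families which is an open embedding on each fibre is an isomorphism onto an open subfamily, by the inverse function theorem with parameters.

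Put $N^\circ=N\backslash\Sigma$. Every pullback of the submersion $N^\circ\to D$ is a family. We write $\Pi(w,y)$ for the point of $X_y$ nearest to $w$. This is defined and smooth for $(w,y)$ near the graph of $F|N^\circ$.

Let $A$ be a level set of $\tau$, let $a_0\in A$, and let $c$ be a singular point of $X_{a_0}$ with Milnor radius $\epsilon$. For $a\in A$ near $a_0$, let $c(a)$ be the singular point of $X_a$ near $c$, and put
\[
P_a=\{x\in X_a \, : \, 0<|x-c(a)|\leq\epsilon\}.
\]
The spheres about $c(a)$ with radius in $[\epsilon/2,\epsilon]$ are transverse to $X_a$. Smaller ones need not be.

\begin{lemma}[Cf.\ \cite{lr}]
\label{onecollar}
For $a\in A$ near $a_0$ the manifold $P_a$ is diffeomorphic to $L\times[0,\infty)$, where $L$ is the link of $(X_{a_0},c)$.
\end{lemma}
\begin{proof}
Suppose that $d\neq2$. Remove from $P_a$ an open Milnor ball about $c(a)$, leaving a cobordism $W$. It suffices to show that $W$ is a product. Smoothing $X_a$ gives $Y=Y_1\cup W$, where $Y$ and $Y_1$ are the Milnor fibres at $c$ and $c(a)$. Morse theory for $|x-c(a)|^2$ builds $W$ on its inner boundary with handles of index at most $d$. So $H_{d+1}(Y,Y_1)=0$ and $H_d(Y,Y_1)$ is free. As $Y$ and $Y_1$ are wedges of equally many $d$-spheres, $H_*(Y,Y_1)=0$.

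If $d=1$, then each component of $W$ is an annulus joining the two boundaries. If $d\geq3$, then both boundaries are simply connected. So is $W$, as it is built on its outer boundary with handles of index at least $3$. The h-cobordism theorem applies.

For $d=2$ the fibres have hypersurface singularities, and we quote two results. By \cite{openai}, a holomorphic one-parameter family of isolated hypersurface singularities in $\C^3$ with constant Milnor number is topologically trivial. By Laufer \cite{laufer}, a flat family of mutually homeomorphic normal Gorenstein surface singularities has a weak simultaneous resolution, that is, a simultaneous resolution in which the reduced exceptional curves form a locally trivial family.

On a holomorphic disc in $A$ the section $c(a)$ is continuous with analytic graph, hence holomorphic, so both results apply near each point of the disc. Ehresmann's theorem, applied to the resolution and its exceptional set, shows that the diffeomorphism type of $P_a$ is constant on the disc. Finally, points of $A$ near $a_0$ are joined to $a_0$ by chains of small discs.
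\end{proof}

The next lemma makes the collars depend continuously on $a$. It is an engulfing argument of the kind used by Meigniez \cite{meigniez}.

\begin{lemma}
\label{collars}
Let $P$ be a family of manifolds with boundary over a compact set $Z\subset\R^e$, each fibre being diffeomorphic to $L\times[0,\infty)$ with $L$ closed. Let $\gamma:Z\times L\times[0,\infty)\to P$ be an open embedding of families onto a neighbourhood of the boundary. Then some isomorphism $Z\times L\times[0,\infty)\to P$ agrees with $\gamma$ near the boundary.
\end{lemma}
\begin{proof}
Let $u$ be the coordinate on $[0,\infty)$. We claim that for $j\geq1$ and compact $C\subset P$, there is an automorphism $\Phi$ of $P$ which is the identity on $\gamma(u\leq j)$ and carries $C$ into $U=\gamma(u<j+1)$. Granting this, replace $\gamma$ by $\Phi^{-1}\gamma$ and repeat for $j=1,2,\dots$, with $C$ running through an exhaustion of $P$. The embeddings stabilize on each set $u\leq j$, and their limit is the required isomorphism.

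Fix $z\in Z$. By uniqueness of collars we can identify $P_z$ with $L\times[0,\infty)$ compatibly with $\gamma$ on $u\leq j+2$. Choose $\beta\geq0$, with compact support in $(j,\infty)$, such that the time one flow of $-\beta(u)\partial_u$ carries $C_z$ into $U$. Extend this field to a compactly supported field on $P$, tangent to the fibres and given by the same formula on $\gamma(u\leq j+1)$. Its time one flow carries $C_{z'}$ into $U$ for all $z'$ near $z$. Hence there is a finite open cover of $Z$ with one such field for each member. Call this a {\em system for $C$}. Note that $U$ is forward invariant under all these fields.

Put $q=2^e$ and $C_1=C$. Choose successively, for $1\leq i\leq q$, a system for $C_i$, and let $C_{i+1}$ be the union of $C_i$ and the supports of its fields. Cover $Z$ by the cubes of a grid so fine that each cube, slightly enlarged, meets $Z$ within one member of each of the $q$ covers. Colour the cubes with $q$ colours, by parity, so that enlarged cubes of the same colour are disjoint.

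For each cube of colour $i$, take the corresponding field of the $i$th system. Multiply it by a non-negative function on $Z$ which is $1$ on the cube and is supported in its enlargement. Let $\Phi_i$ be the time one flow of the sum of these fields.

Then $\Phi_{i-1}\cdots\Phi_1(C)\subset C_i$. Over the cubes of colour $i$ the map $\Phi_i$ carries this set into $U$, and the later maps keep it there. So $\Phi=\Phi_q\cdots\Phi_1$ proves the claim.
\end{proof}

\begin{proposition}
\label{pure}
Over each level set $A$ of $\tau$ the family $N^\circ$ is locally trivial.
\end{proposition}
\begin{proof}
Near $a_0\in A$, remove from the closure of $X_a$ the open balls of radius $\epsilon/2$ about its singular points. Apply Ehresmann's theorem, with the centres of the balls as extra parameters. It trivializes these compact manifolds, preserving the outer boundary and the functions $|x-c(a)|$ on the shells $\epsilon/2\leq|x-c(a)|\leq\epsilon$. The shells provide collars for the families $P_a$. Lemmas \ref{onecollar} and \ref{collars} then extend the trivialization inwards from radius $\epsilon$.
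\end{proof}

We also need the isotopy extension theorem of Cerf and Palais with parameters. Write $I=[0,1]$.

\begin{lemma}
\label{extension}
Let $M$ be the pullback of $N^\circ$ by a map $y:Z\to D$, with $Z$ compact. Let $C\subset V\subset M$ with $C$ compact and $V$ open. Let $g_s:V\to M$, $s\in I$, be a continuous path of open embeddings of families, with $g_0$ the inclusion. Then there is a continuous path $G_s$ of automorphisms of $M$ with $G_0=\id$ and $G_s=g_s$ on $C$.
\end{lemma}
\begin{proof}
Take a function $\beta$ on $V$, smooth on the fibres, compactly supported and equal to $1$ on $C$. On the fibre over $z$ put
\[
G_{s,s'}(x)=\Pi\left(x+\beta(g_s^{-1}x)\,(g_{s'}g_s^{-1}x-x),\ y(z)\right),
\]
extended by the identity outside $g_s(V)$. These maps are the identity outside a fixed compact set, and they tend to the identity in the $C^1$ sense, uniformly, as $s'-s\to0$. So they are automorphisms when $|s'-s|$ is small. Subdivide $I$ finely by points $s_i$ and put $G_s=G_{s_i,s}G_{s_i}$ on $[s_i,s_{i+1}]$.
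\end{proof}

We can now join the level sets together. For $\kappa:Z\times I\to D$ we write $\kappa_0=\kappa(\cdot,0)$.

\begin{theorem}[Covering homotopy theorem]
\label{cht}
Let $Z$ be a compact metric space and $\kappa:Z\times I\to D$ a continuous map such that $\tau(\kappa(z,s))$ is independent of $s$ for each $z$. Then there is a homeomorphism $\kappa_0^*N\times I\to\kappa^*N$ over $Z\times I$ which is the identity for $s=0$. It restricts to a diffeomorphism between the smooth parts of corresponding fibres.
\end{theorem}
\begin{proof}
Put $M=\kappa^*N^\circ$ and $M_0=\kappa_0^*N^\circ$. A {\em transport} is an isomorphism of families $M_0\times I\to M$ over $Z\times I$ which is the identity for $s=0$. We write it as $e_s(x,z)$. We first construct a transport, by induction on the number of values of $\tau\circ\kappa_0$.

Let $Z_1$ be the set on which $\tau\circ\kappa_0$ is largest. It is closed by Lemma \ref{semicont}. Proposition \ref{pure} and the usual proof of the homotopy invariance of bundles give a transport $e$ over $Z_1$. By induction there is a transport over every compact subset of $Z\backslash Z_1$. Put $\rho(z)=\dist(z,Z_1)$.

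{\em Step 1: a partial extension of $e$.} As in Dugundji's extension theorem, take a locally finite partition of unity $\psi_\alpha$ on $Z\backslash Z_1$ and points $z_\alpha\in Z_1$, such that $\dist(z,z_\alpha)\leq3\rho(z)$ on the support of $\psi_\alpha$. Write $x_\alpha=\Pi(x,\kappa_0(z_\alpha))$. Put $\overline{e}=e$ over $Z_1$, and elsewhere put
\[
\overline{e}_s(x,z)=\Pi\Big(x+\sum_\alpha\psi_\alpha(z)\big(e_s(x_\alpha,z_\alpha)-x_\alpha\big),\ \kappa(z,s)\Big).
\]
As $z\to z_0\in Z_1$, all the relevant $z_\alpha$ tend to $z_0$. The terms being averaged then converge to a common limit, with all their $x$-derivatives, locally uniformly in $x$ and uniformly in $s$. So $\overline{e}$ is a map of families on a neighbourhood of $(M_0|Z_1)\times I$, and $\overline{e}_0$ is the inclusion.

Let $\phi(x)$ be the distance from $x$ to the union of $\Sigma$ and the boundary spheres of $N$. The sets $\{\phi\geq1/j\}$ are compact and exhaust $M_0$. Being an embedding on a compact set is an open condition. Hence there are numbers $\eta_1>\eta_2>\cdots$, tending to $0$, such that every $\overline{e}_s$ is an open embedding on $\{\phi>1/(j+1)\}$ over $\{\rho\leq\eta_j\}$.

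{\em Step 2: gluing.} Put $A_0=\{\rho\geq\eta_2\}$ and $A_j=\{\eta_{j+2}\leq\rho\leq\eta_j\}$ for $j\geq1$. Choose a transport $e^j$ over each $A_j$. For $j\geq1$, apply Lemma \ref{extension} to $(e^j_s)^{-1}\overline{e}_s$ and replace $e^j_s$ by $e^j_sG_s$. We then have $e^j=\overline{e}$ on $\{\phi\geq1/j\}$.

Define $E=e$ over $Z_1$ and $E=e^0$ over $\{\rho\geq\eta_1\}$. Over $\{\eta_{j+2}\leq\rho\leq\eta_{j+1}\}$ put
\[
E_s=e^j_s\circ\big(e^j_{\lambda s}\big)^{-1}\circ e^{j+1}_{\lambda s},\qquad
\lambda=\frac{\eta_{j+1}-\rho(z)}{\eta_{j+1}-\eta_{j+2}}.
\]
This is $e^j_s$ for $\lambda=0$ and $e^{j+1}_s$ for $\lambda=1$, so the pieces fit together. It agrees with $\overline{e}$ at any point where both $e^j$ and $e^{j+1}$ do for all $s$. Hence $E=\overline{e}$ on $\{\phi\geq1/j,\ \rho\leq\eta_{j+1}\}$ for every $j\geq1$. The union of these sets is a neighbourhood of $M_0|Z_1$. So $E$ is a map of families over the whole of $Z\times I$. It is a diffeomorphism on each fibre and is therefore a transport. This completes the induction.

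{\em Step 3: the critical points.} A singular point $c$ over $\kappa_0(z)$ continues to a unique path $c(s)$ of singular points over $\kappa(z,s)$, by Lemma \ref{semicont}. Put $E_s(c,z)=c(s)$. This extends $E$ to a bijection $\kappa_0^*N\times I\to\kappa^*N$.

Let $(x_i,z_i)\to(c,z)$ and consider the graphs of the paths $s\mapsto E_s(x_i,z_i)$. They cannot accumulate at a point of $M$, since $E^{-1}$ is continuous on $M$ and $c$ is singular. So they accumulate only on the compact set
\[
Q=\{(x,s)\, :\, F(x)=\kappa(z,s),\ x\mbox{ is critical or lies on a boundary sphere}\}.
\]
The graph of $c(s)$ is open and closed in $Q$. Our graphs are connected and their initial points tend to $c$, so they eventually lie in any given neighbourhood of the graph of $c(s)$. This proves that $E$ is continuous. The same argument, using the paths through a convergent sequence of points of $\kappa^*N$, proves that $E^{-1}$ is continuous.
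\end{proof}

\section{Lifting trivializations of the discriminant}
\label{sec:main}

\begin{theorem}
\label{main}
Let $F$ be an unfolding of $f:(\C^n,\underline{x})\to(\C^p,0)$ with any number of parameters. Suppose the following:
\begin{enumerate}
\item The germ $f$ has finite singularity type.
\item If $n<p$, then $f$ is generically one-to-one.
\item If $n=p+2$, then $f$ has corank $1$.
\end{enumerate}
Then $F$ is topologically trivial if and only if its discriminant has a trivialization. Moreover, for every trivialization $K$ of the discriminant there is a germ of homeomorphism $H(x,t)=(h_t(x),t)$ with $h_0=\id$ and $F\circ H=K\circ(f\times\id)$.
\end{theorem}
\begin{proof}
Suppose that $F$ is topologically trivial. We must check that the homeomorphism of the target respects the discriminants. For $n<p$ this is clear. For $n=p$ the critical points are those at which the map is not locally injective. For $n>p$ they are those at which it is not topologically a projection. Indeed, a product neighbourhood of a critical point could be placed between two good representatives. The homotopy equivalence between their Milnor fibres would then factor through a disc, contradicting $\mu\geq1$.

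Conversely, let $K$ be a trivialization of the discriminant. Take small balls $D'\subset\C^p$ and $T'\subset\C^m$ about the origins.

Suppose that $n>p$, and take these balls closed. Put $Z=D'\times T'$ and $\kappa((y,t),s)=K(y,st)$. For fixed $t$, the translations by $(0,st)$, conjugated by $K$, form a local isotopy preserving $\Delta(F)$. By Corollary \ref{isotopy} the type of $\kappa((y,t),s)$ is independent of $s$. Theorem \ref{cht}, at $s=1$, gives a homeomorphism
\[
H:f^{-1}(D')\times T'\to F^{-1}(K(Z))
\]
with $F\circ H=K\circ(f\times\id)$. In particular $H$ preserves $t$ and $f\circ h_0=f$. Replacing $H$ by $H\circ(h_0^{-1}\times\id)$ gives $h_0=\id$.

Suppose that $n\leq p$, and take the balls open. Then $F$ and $F'=K\circ(f\times\id)$ are proper finite-to-one maps from manifolds to $W=K(D'\times T')$. We first define $H$ over the complement of a closed set $R\subset W$.

If $n=p$, let $R=\Delta(F)$. Both maps are coverings over $W\backslash R$. They agree over the slice $t=0$, which is a deformation retract, so the identity over this slice extends to an isomorphism $H$ of coverings. If $n<p$, then $F$ and $f\times\id$ are embeddings over the complements of nowhere dense analytic subsets of their images. Let $R$ be the union of the first subset and the image under $K$ of the second, and put $H=F^{-1}F'$.

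A proper finite-to-one map does not lower topological dimension. So in both cases the preimages of $R$ have real codimension at least $2$, and they do not separate locally. The set of limits of $H$ at a point of $F'^{-1}(R)$ is therefore connected. It is also a non-empty subset of a finite fibre of $F$, so it is a single point. Thus $H$ extends continuously, and by symmetry so does $H^{-1}$.
\end{proof}

\begin{remark}
The results of \cite{openai} and \cite{laufer} are used only when $n=p+2$.
\end{remark}

\section{Applications}
\label{sec:appl}

Any criterion for the topological triviality of a family of hypersurfaces now becomes one for maps. Let $S=\underline{x}\times\C^m$ and $T=\{0\}\times\C^m$.

\begin{corollary}
\label{whitcor}
Let $F$ be as in Theorem \ref{main}. If $T$ is a stratum of a Whitney stratification of $\Delta(F)$, then $F$ is topologically trivial. The same holds if $\Delta(F)$ is a hypersurface which is Zariski equisingular with respect to the parameters.
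\end{corollary}
\begin{proof}
Thom's First Isotopy Lemma, or Varchenko's theorem \cite{varchenko}, trivializes the discriminant.
\end{proof}

This applies, for example, to a semi-universal deformation regarded as an unfolding by its moduli, where the instabilities are often not isolated. It also shows that Houston's $p$ invariants suffice for the topological triviality of the map.

\begin{corollary}
Let $f$ be finitely determined of discrete stable type, with $n\geq p-1$, and of corank $1$ if $n=p+2$. Let $F$ be an excellent one-parameter unfolding such that the stable type strata of $\Delta(F)$ have non-zero characteristic normal Morse data. Let $g_t$ be a reduced equation of $\Delta(f_t)$. If the sequence
\[
\left(\mu^1(g_t),\dots,\mu^{p-1}(g_t),\widetilde{\chi}^p(g_t)\right)
\]
of \cite{houston} is constant, then $F$ is topologically trivial.
\end{corollary}
\begin{proof}
Under these hypotheses, Theorem 6.10 of \cite{houston} says that $\Delta(F)$ is Whitney equisingular along $T$.
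\end{proof}

For maps to the plane a single invariant is enough. The case $n=2$ goes back to \cite{polar}.

\begin{corollary}
Let $f:(\C^n,\underline{x})\to(\C^2,0)$ be finitely determined, and of corank $1$ if $n=4$. Let $F$ be a one-parameter unfolding with $T\subset\Delta(F)$, and let $\Delta_t$ be the slice of $\Delta(F)$ at $t$. Then $F$ has a topological trivialization preserving $T$ if and only if the Milnor number of $(\Delta_t,0)$ is constant.
\end{corollary}
\begin{proof}
As $f$ is stable off the origin, the $\Delta_t$ form a flat family of reduced plane curves. Such a family is topologically trivial along $T$ exactly when its Milnor number is constant, see \cite{lr,tim}.
\end{proof}

\section{Whitney equisingularity of the source}
\label{sec:whitney}

We now work in the setting of \cite{polar,houston}. The germ $f$ is finitely determined and has discrete stable type, that is, only finitely many stable types occur in a versal unfolding. A one-parameter unfolding $F$ is {\em excellent} if $F^{-1}(T)\cap\Sigma(F)=S$, the locus of instability is $T$, no $f_t$ has a zero-dimensional stable type stratum off the origin, and, for $n=p$, the degree of $f_t$ is constant. The stable types then give a Thom--Whitney stratification away from $S$ and $T$, see Section 6 of \cite{polar}.

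We say that {\em the discriminant is Whitney equisingular} if its stable type strata are Whitney regular over $T$. We say that {\em $F$ is Whitney equisingular} if it is a Thom map for some complex analytic Whitney stratifications in which $S$ and $T$ are strata.

\subsection*{Weighted homogeneous families}

Suppose that the $f_t$ are weighted homogeneous, with positive weights independent of $t$. We write $\lambda\cdot$ for the weighted scaling in source or target. As in the example of Brian\c{c}on and Speder \cite{bs}, the Whitney conditions are governed by the coordinate of least weight. The point is that this coordinate can be different in the source and in the target.

\begin{lemma}
\label{target}
Suppose that $f_0$ is finitely determined of discrete stable type and that no $f_t$ is stable at the origin. Let $Y_1$ be a target coordinate of least weight. If $\partial f_t/\partial t$ is divisible by $Y_1\circ f_t$, then $F$ is excellent and its discriminant is Whitney equisingular.
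\end{lemma}
\begin{proof}
The set $F^{-1}(T)\cap\Sigma(F)$ and the locus of instability are closed and invariant under scaling. They miss the unit spheres for $t=0$, and so for small $t$. The stable type strata of $f_t$ are invariant under scaling, so they have no isolated points off the origin. The degree depends only on the weights. Hence $F$ is excellent.

Write $\partial f_t/\partial t=(Y_1\circ f_t)\theta$. Over any $(Y,t)$ with $Y\neq0$, stability and the preparation theorem give $\theta=df_t(\xi)+\zeta\circ F$ near the critical points, for some holomorphic vector fields $\xi$ and $\zeta$ depending on $t$. Then
\[
dF\left(\partial_t-(Y_1\circ f_t)\xi\right)=(\partial_t+Y_1\zeta)\circ F,
\]
so $\partial_t+Y_1\zeta$ is tangent to the stable type strata. Finitely many such fields, with $\zeta$ bounded, cover the set where $|Y|=1$ and $|t|$ is small.

Scale by $\lambda\in(0,1]$. As the weight $w_1$ of $Y_1$ is least, we get a vector $\partial_t+v$ tangent to the stratum at $(\lambda\cdot Y,t)$ with
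\[
|v|\leq C\lambda^{w_1}|Y_1|\leq C|\lambda\cdot Y|.
\]
This is Verdier's condition $(w)$, which implies the Whitney conditions \cite{verdier}.
\end{proof}

\begin{lemma}
\label{source}
Suppose that the source coordinate $y$ has smaller weight than all the others. Let $R$ be $\Sigma(F)$ if $n\geq p$, and the set of double points of $F$ in the source if $n<p$. Suppose that $R$ is smooth at a point $a\neq0$ with $y=t=0$, and that $dy-c\,dt$ vanishes on $T_aR$ for some $c\neq0$. Then $F$ is not Whitney equisingular.
\end{lemma}
\begin{proof}
Suppose that it is. By the isotopy lemmas the local topological type of $F$ is constant along connected strata, and so is the number of preimages when $n<p$. Hence a stratum which meets $R$ lies in $R$.

Let $w$ be the weight of $y$. Any vector $\partial_t+v$ tangent to $R$ at $\lambda\cdot a$ has $|v|\geq|c|\lambda^w$, whereas $\dist(\lambda\cdot a,S)=o(\lambda^w)$ as $\lambda\to0$. So some stratum fails condition $(w)$ over $S$. But complex analytic Whitney stratifications satisfy $(w)$, by Th\'eor\`eme V.1.2 of \cite{teissier}.
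\end{proof}

\begin{example}
\label{explicit}
The unfolding given by
\[
f_t(x,y,z)=(x,\ z,\ y^3+xy,\ y^7+2xy^2z+yz^2+tx^3y)
\]
is excellent and has Whitney equisingular image, but is not Whitney equisingular.
\end{example}
\begin{proof}
The weights are $(2,1,3)$ in the source and $(2,3,3,7)$ in the target. Put $\sigma=y+y'$ and $\pi=yy'$. By divided differences, the double point space $D^2(f_t)$ is given by $x=\pi-\sigma^2$ and
\begin{equation}
\label{dtwo}
(z+x\sigma)^2+tx^3=\pi(3\sigma^4-5\sigma^2\pi+\pi^2).
\end{equation}
The right-hand side is a product of six distinct linear forms in $y,y'$. So $D^2(f_0)$ is an isolated surface singularity.

Let $e_i$ be the elementary symmetric functions of $y,y',y''$. Reducing the last component of $f_0$ modulo $y^3+xy-e_3$, we find that $D^3(f_0)$ is given by
\[
e_1=0,\qquad x=e_2,\qquad z^2+e_3^2-e_2^3=0,\qquad e_2(z-e_3)=0.
\]
This is a reduced curve, with branches $e_2=0$, $z=\pm ie_3$ and $z=e_3$, $2e_3^2=e_2^3$. The higher multiple point spaces are empty. So each $D^j(f_0)$ is empty or an ICIS of the expected dimension, and $f_0$ is finitely determined by Theorem 2.14 of \cite{mm}. No $f_t$ is stable, since $D^2(f_t)$ is singular. Lemma \ref{target} therefore applies with $Y_1=x$.

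The point $a=(x,y,z,t)=(-1,0,1,0)$ has exactly one partner with the same image, namely that with $y'=1$. Differentiating (\ref{dtwo}) there gives $3\,dy+dt=0$. So Lemma \ref{source} applies.
\end{proof}

By Corollary 6.13 of \cite{houston}, the sequence of invariants in Theorem 6.17 of that paper is constant in this example, so that theorem fails. The topological triviality which it would have implied is still true, by Corollary \ref{whitcor}. Gim\'enez Conejero and Nu\~no-Ballesteros \cite{gn} characterize Whitney equisingularity for corank $1$ germs with $p=n+1$ by two sequences of image Milnor numbers, one for the target and one for the source. The example shows that the second cannot be omitted.

\subsection*{The general case}

\begin{theorem}
\label{whitney}
For positive integers $n$ and $p$ the following are equivalent.
\begin{enumerate}
\item Every excellent unfolding of a germ $(\C^n,\underline{x})\to(\C^p,0)$ with Whitney equisingular discriminant is Whitney equisingular.
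\item Either $n\leq2$ or $p\geq2n$.
\end{enumerate}
When (ii) fails, there is a counterexample to (i) which is a family of weighted homogeneous mono-germs of corank $1$.
\end{theorem}
\begin{proof}
(ii)$\implies$(i): Thom's condition over $S$ is vacuous, because $F|S$ is an immersion. If $p\geq2n$ or $n=p=1$, then excellence implies that the complement of $S$ is a single stratum near each point of $\underline{x}$, and there is nothing to prove.

Let $n=2$ and $p\leq3$. The non-open strata of the source make up a family of reduced plane curves. This is $F^{-1}(\Delta(F))$ for $p\leq2$ and the closure of the double point set for $p=3$. By Corollary \ref{whitcor} this family is topologically trivial along $S$. For plane curves that implies Whitney equisingularity.

For the converse, let $n\geq3$ and $p\leq2n-1$. Observe first that, when $n\geq p$, we may increase $n$ by adding squares of new variables to the last component. This changes neither the discriminant nor the stability of the map at any point. In the examples below it also leaves the failure of the Whitney conditions in place, since this occurs where the new variables vanish. So it is enough to treat $(3,1)$, $(3,2)$ and the range $n\leq p\leq2n-1$.

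{\em The case $(3,1)$.} Take the Brian\c{c}on--Speder family $z^5+ty^6z+y^7x+x^{15}$ of \cite{bs}. Its discriminant is $T$.

{\em The case $(3,2)$.} Give $(x,y,z)$ the weights $(3,1,2)$ and put
\[
f_t=\left(x,\ (5y^8-24xy^5+40x^2y^2)+(z^4-4x^2z)+txyz^2\right).
\]
For $x=0$ the second component has an isolated critical point. For $x=1$ both brackets are Morse functions. The critical values of the first are $0$, $21\omega$ and $12\cdot2^{2/3}\omega$, and those of the second are $-3\omega$, where $\omega^3=1$. No two values in the first list are at distance $3\sqrt3$, so the $21$ sums are distinct. Hence $f_0$ is stable off the origin, and Lemma \ref{target} applies with $Y_1=x$. At $(x,y,z,t)=(1,0,1,0)$ the form $80\,dy+dt$ vanishes on $\Sigma(F)$, so Lemma \ref{source} applies.

{\em The case $n\leq p\leq2n-1$.} Put $k=p-n+1$. Take coordinates $x_1,\dots,x_{n-1},y$, where $y$ has weight $1$ and the weight $w_i$ of $x_i$ is the $i$th prime. Let $w=\prod w_i$. Choose a large $d_1\equiv1\pmod w$, and put $d_j=d_1+w$ for $2\leq j\leq k$. We shall take
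\[
f_t(x,y)=\left(x,\ g_1+tx_1^{(d_1-1)/2}y,\ g_2,\dots,g_k\right),
\]
where $g_j$ is weighted homogeneous of degree $d_j$.

Near $x^0=(1,1,0,\dots,0)$ use the coordinate $u=x_2/x_1$, of weight $1$, and the following coordinates of weight $0$:
\[
\eta=y/u,\qquad v_1=x_1/u^2-1,\qquad v_{i-1}=x_i/u^{w_i}\quad(3\leq i\leq n-1).
\]
Write $g_j=u^{d_j}\gamma_j(v,\eta)$. If $k=1$, we require $\gamma$ to have $2$-jet $1+\eta^2$ at $(v,\eta)=(0,0)$. If $k\geq2$, we require it to have $1$-jets
\[
(\eta,0,\dots,0)\ \mbox{ at }(0,0)\qquad\mbox{and}\qquad(0,\eta-1,v_1,\dots,v_{k-2})\ \mbox{ at }(0,1).
\]
This makes sense because $k\leq n$. For large $d_1$, arbitrary $2$-jets at these two points can be obtained from monomials of degree at most $5$ in $y$. So our requirements define a non-empty affine space $V$ of maps $g$, in which the coefficient of $y^{d_j}$ in $g_j$ is free.

Let $a$ be the point $(x^0,0,0)$. If $k=1$, then $f_0$ has a fold at $a$, and $2\,dy+dt$ vanishes on $T_a\Sigma(F)$. If $k\geq2$, then the branches of $f_0$ at $y=0$ and $y=1$ are immersions which cross transversally, and $dy-dt$ vanishes on the tangent space to the double point set of $F$ at $a$. Corank $1$ germs with $n\leq p$ have discrete stable type, and the $f_t$ are unstable as their last $k$ components have zero $2$-jet. So Lemmas \ref{target} and \ref{source} finish the proof, once we show that for generic $g\in V$ the map $f_0$ is stable off the origin and has no further critical point over $f_0(x^0,0)$.

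Consider the equations
\begin{equation}
\label{mather}
g(x,y_i)=b,\qquad \partial_y^{\,l}g(x,y_i)=0\qquad(1\leq i\leq r,\ 1\leq l<m_i)
\end{equation}
in the unknowns $x$, $b\in\C^k$ and distinct $y_1,\dots,y_r$. Here $m_i\geq1$, and $m_i\geq2$ if $k=1$. When the $m_i$ are the exact orders of vanishing, Mather's infinitesimal criterion for stability of the multi-germ says that these equations have independent differentials. If $\sum m_i>2p$, then there are more equations than unknowns. A solution with $\sum m_i>2p+2$ gives one with $\sum m_i=2p+1$ or $2p+2$. So we need only consider $\sum m_i\leq2p+2$.

By Sard's theorem, the differentials are independent for generic $g$ wherever variation of $g$ in $V$ moves the left-hand sides of (\ref{mather}) freely. Up to scaling there are four cases.

(a) The point $x$ has at least two non-zero coordinates and is not in the orbit of $x^0$. One of $x_1^3-x_2^2,x_3,\dots,x_{n-1}$, say $q$, is non-zero at $x$, and we may add multiples of $q^3$ to $g$. The weights are pairwise coprime and the degrees are large, so this changes $g(x,\cdot)$ by an arbitrary polynomial of degree at most $2p+1$. Hermite interpolation gives the required freedom.

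(b) The point $x$ is the $i$th unit vector. Then $g(x,y)=yG(y^{w_i})$, and in the same way $G$ may be changed by any polynomial of degree at most $2p+1$. For generic $g$ the value $b=0$ is regular if $k=1$, and has the single immersive preimage $y=0$ if $k\geq2$. If $b\neq0$, then the $w_i$th powers of $y_1,\dots,y_r$ are distinct and non-zero, so we may interpolate in $y^{w_i}$.

(c) We have $x=x^0$. We may add multiples of $y^3$ if $k=1$, and of $y^3(x_1y-x_2)^3$ if $k\geq2$. This deals with all $b\neq g(x^0,0)$. A further critical point over $g(x^0,0)$ would be at least two conditions on one unknown $y$, so generically there is none. The prescribed singularity is stable.

(d) We have $x=0$. Then $g_j(0,y)$ is a non-zero multiple of $y^{d_j}$, so $f_0$ is finite. Off $y=0$ the map $g(0,\cdot)$ is a local isomorphism if $k=1$. It is an injective immersion if $k\geq2$, since $d_1$ and $d_2$ are coprime.

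Thus $f_0$ is stable off the origin, as required.
\end{proof}

\section{Final remarks}

\begin{remark}
We have not proved Theorem \ref{main} for $n=p+2$ in corank greater than $1$. The restriction enters only in Lemma \ref{onecollar}. By Laufer's theorem, it could be removed by showing that the members of a $\mu$-constant family of two-dimensional ICIS are homeomorphic. In contrast, hypothesis (ii) cannot be dropped: the maps $y\mapsto(y^3+ty,0)$ all have the same image.
\end{remark}

\begin{remark}
In Theorem \ref{cht} both the total Milnor number and the number of singular points are kept constant. According to the non-coalescence theorem of \cite{cnot}, the first condition implies the second. We have not used this, since Proposition \ref{pione} gives both at once.
\end{remark}

\begin{remark}
Our arguments depend on having a family. It would be interesting to know when a homeomorphism between the discriminants of two unrelated stable germs lifts to the sources. That would be the full topological counterpart of the results of \cite{wirth,dgw}.
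\end{remark}

\end{document}
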